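\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TT}{\mathcal{T}}

\title{Negations Help $k$-CNF Formulas Capture Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that a monotone $k$-CNF formula on $n$ variables with no
  solution of weight below $t$ has at most $k^t(9/16)^{t-n/k}$
  solutions of weight $t$. For even $k$ this is tight when
  $n/k\le t\le 4n/(3k)$ and $k/2$ divides $n$. For every $k\ge 56$,
  formulas with negations exceed the bound exponentially. This answers
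  a question of Gurumukhani, K\"unnemann, and Paturi, and it separates
  monotone from general depth-three circuits of bottom fan-in $k$ for
  threshold functions.
\end{abstract}

\section{Introduction}

The threshold function $\THR_t$ accepts the $n$-bit strings with at
least $t$ ones. Its complexity in depth-three circuits of bottom
fan-in $k$ is governed by an extremal problem: if a $k$-CNF formula
rejects every string of weight below $t$, how many strings of weight
$t$ can it accept? Gurumukhani, K\"unnemann, and Paturi~\cite{GKP}
denote the maximum by $S(n,t,k)$, and by $S^+(n,t,k)$ if the formula
must be monotone. The latter is the largest number of minimum
transversals of a hypergraph of rank $k$ with $n$ vertices and
transversal number $t$. Determining it for $t=n-k$ is Tur\'an's
hypergraph problem. They proved that $S=S^+$ for $k=2$, and asked
whether negated variables are of any use when $k\ge3$.

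The tight bounds known so far are attained by monotone formulas. This
is so for $t\le n/k$, by Wolfovitz~\cite{Wolfovitz}. For $k=3$,
following work of Gurumukhani, Paturi, Pudl\'ak, Saks, and
Talebanfard~\cite{GPPST}, it was recently shown by Gurumukhani,
Kleber, Paturi, Rosin, Saks, and Talebanfard~\cite{GKPRST} that
$S(n,t,3)\le 2^t(3/2)^{(n-t)/2}$. Monotone formulas match this at
$t=n/2$, so at bottom fan-in three, negations save at most a
polynomial factor for Majority. On the other hand, negations do occur
in good constructions. Amano~\cite{Amano} used them for Majority in a
model that bounds only the number of positive literals in a clause,
and Lecomte and Ramakrishnan~\cite{LR} used them in their depth-three
circuits of size $2^{O(\sqrt n)}$. Neither construction comes with a
proof that monotone circuits cannot do as well.

In this paper we prove that negations help. The formulas that show
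this are simple. Most of the work goes into a sharp bound for monotone
formulas, which to our knowledge is the first for $k\ge4$ on an
interval of linear thresholds above $n/k$.

\subsection*{Notation}

In a $k$-CNF formula every clause has at most $k$ literals. The
formula is \emph{monotone} if no literal is negated. We identify an
assignment with the set of variables it sets to $1$, and its
\emph{weight} is the size of this set. A formula is
\emph{$t$-admissible} if it has no solution of weight less than $t$.
By $\size(n,t,k)$ we denote the least number of $k$-CNF formulas whose
disjunction is $\THR_t$, and by $\size^+(n,t,k)$ the least number of
monotone ones. We abbreviate $(T\setminus\{v\})\cup\{b\}$ to $T-v+b$
and $\max(x,0)$ to $x^+$.

A function of several real variables is \emph{increasing} if it is
nondecreasing in each of them. We use Harris'
inequality~\cite{Harris}: nonnegative increasing functions $f,g$ of
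independent real random variables satisfy $\E[fg]\ge\E[f]\,\E[g]$.

\subsection{Thresholds up to $n/k$}

An assignment that violates a clause can be extended to a solution
only by adding one of the at most $k$ positive variables of that
clause. Starting from the empty set and branching $t$ times gives the
following bound.

\begin{lemma}[Wolfovitz~\cite{Wolfovitz}]
  $S(n,t,k)\le k^t$.
\end{lemma}

Lower bounds come from \emph{blocks}. The conjunction of a
$t_1$-admissible and a $t_2$-admissible formula on disjoint sets of
variables is $(t_1+t_2)$-admissible, and the numbers of solutions at
the threshold multiply. In particular, $t$ disjoint monotone clauses
of size $k$ show that $S=S^+=k^t$ whenever $kt\le n$.

\subsection{Thresholds Above $n/k$}

If $kt>n$, there is no room for $t$ disjoint clauses, and the question
is what the $kt-n$ missing variables cost. For even $k$, consider the
\emph{triangle}: take three disjoint sets of $k/2$ variables, and let
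the union of any two be a monotone clause. This formula is
$2$-admissible and has $\frac34k^2$ solutions of weight two. Compared
with two disjoint clauses, it saves $k/2$ variables and loses a factor
of $3/4$. Our first result says that no monotone formula saves
variables more cheaply.

\begin{theorem}\label{thm-monotone}
  For all positive integers $n$, $t$, and $k$,
  $$
  S^+(n,t,k)\le k^t\left(\frac9{16}\right)^{t-n/k} .
  $$
  Equality holds if $k$ is even, $k/2$ divides $n$, and
  $n/k\le t\le 4n/(3k)$.
\end{theorem}

As observed in~\cite{GKP}, counting strings of weight $t$ and taking
randomly permuted copies of an optimal formula give
\begin{equation}\label{eq-cover}
  \frac{\binom nt}{S^+(n,t,k)}\le\size^+(n,t,k)\le
  \left\lceil \frac{n\binom nt}{S^+(n,t,k)}\right\rceil .
\end{equation}
In the cases of equality, Theorem~\ref{thm-monotone} therefore
determines $\size^+(n,t,k)$ up to a factor of $O(n)$. Our second
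result says that general formulas and circuits do better.

\begin{theorem}\label{thm-separation}
  \begin{enumerate}
  \item For every $k\ge10$, we have $S(2k-3,2,k)>S^+(2k-3,2,k)$.
  \item For every $k\ge56$ and $1<\kappa\le 9/8$, there is a $c>1$
    such that for all large $n$ and $t=\lfloor\kappa n/k\rfloor$,
    $$
    S(n,t,k)\ge c^n\,S^+(n,t,k)\quad\text{and}\quad
    \size^+(n,t,k)\ge c^n\,\size(n,t,k) .
    $$
  \end{enumerate}
\end{theorem}

We do not know whether $S=S^+$ for $3\le k\le 9$, and our thresholds
do not include $t=n/2$.

\section{Counting Solutions With and Without Negations}

We first describe the block behind Theorem~\ref{thm-separation}. After
that we turn to the upper bound for monotone formulas.

\subsection*{A Block With Negations}

Let $1\le j\le k/2$ be such that $k(j-1)$ is even. Take disjoint sets
$X$ and $Y$ of $k$ and $k-j$ variables. Form a graph by joining all of
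$X$ to all of $Y$ and placing a $(j-1)$-regular graph on $X$. Every
$x\in X$ then has a set $N(x)$ of exactly $k-1$ neighbors, so
$$
F_j:=\Big(\bigvee_{x\in X}x\Big)\wedge
\bigwedge_{x\in X}\Big(\bar x\vee\bigvee_{w\in N(x)}w\Big)
$$
is a $k$-CNF formula on $2k-j$ variables.

\begin{proposition}\label{prop-block}
  The formula $F_j$ is $2$-admissible and has
  $k^2\big(1-\frac{j+1}{2k}\big)$ solutions of weight two. For every
  $i\ge2$, a uniformly random set of $i$ variables satisfies $F_j$
  with probability at least $\beta:=k/(2k-j)$, with equality for
  $i=2$.
\end{proposition}
\begin{proof}
  Every solution contains some $x\in X$ and a neighbor of $x$, and
  every edge of the graph is a solution. The number of edges is
  $$
  k(k-j)+\frac{k(j-1)}2=\frac{k(2k-j-1)}2=\beta\binom{2k-j}2 .
  $$
  Every set meeting both $X$ and $Y$ is a solution. For $i\ge3$, a
  random set does so with probability at least
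  $1-\beta^3-(1-\beta)^3=3\beta(1-\beta)$. This is at least $\beta$
  because $\beta\le2/3$.
\end{proof}

For $1\ll j\ll k$, the block $F_j$ loses a factor of about
$e^{-1/(2k)}$ for each variable it saves. The triangle loses
$e^{-\gamma/k}$, where, here and below,
$$
\gamma:=\ln\frac{16}9=0.57536\ldots\qquad\text{and}\qquad
\rho:=\frac23-\gamma=0.09130\ldots
$$

\subsection{Monotone Formulas}

Fix a monotone $t$-admissible $k$-CNF formula on $n$ variables, and
let $\TT\neq\emptyset$ be the set of its solutions of weight $t$. We
regard clauses as sets of variables. The \emph{measure} of a set $A$
of variables is $\mu(A):=|A|/k$, so clauses have measure at most $1$.

\begin{definition}
  Let $T\in\TT$ and $v\in T$. A clause $C$ is \emph{private} for $v$
  if $C\cap T=\{v\}$. The \emph{core} $K_v$ is the intersection of all
  private clauses of $v$. For any variable $a$, let
  $D(a):=\{v\in T: a\in K_v\}$, and call $d(a):=|D(a)|$ the
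  \emph{degree} of $a$.
\end{definition}

These notions depend on $T$. Every $v\in T$ has a private clause,
since $T-v$ is not a solution, and $D(v)=\{v\}$. For $b\notin T$, the
set $T-v+b$ is a solution if and only if $b\in K_v$.

We begin with a random order argument, of the kind used by Paturi,
Pudl\'ak, and Zane~\cite{PPZ}. Give each variable $a$ an independent
exponential random variable $u_a$ with mean $k$. For $T\in\TT$ define
$$
M_v:=\max_{C\text{ private for }v}\ \min_{a\in C}u_a
\qquad\text{and}\qquad f(T):=\E\prod_{v\in T}M_v .
$$

\begin{proposition}\label{prop-kraft}
  $\sum_{T\in\TT}f(T)\le k^t$.
\end{proposition}
\begin{proof}
  Start with the set of all variables, visit them in order of
  decreasing $u_a$, and delete each one whose deletion leaves a
  solution. Define $M_v^-$ like $M_v$, but with the minimum taken over
  $C-v$ (an empty minimum is $\infty$). Suppose that $u_v<M_v^-$ for
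  all $v\in T$. Then the procedure ends with $T$. Indeed, as long as
  the current set contains $T$, every visited variable outside $T$ is
  deleted, and by the time $v\in T$ is visited, it is the only
  remaining variable of one of its private clauses.

  Now fix $u_a$ for all $a\notin T$. This fixes every $M_v^-$. Since
  $M_v=\min(u_v,M_v^-)$, we get
  $\Pr[u_v<M_v^-]=1-e^{-M_v^-/k}=\E[M_v]/k$, independently for
  different $v$. So the procedure ends with $T$ with probability at
  least $f(T)/k^t$.
\end{proof}

If every $v\in T$ has a single private clause, and these clauses are
disjoint and of size $k$, then $f(T)=1$. Overlapping cores increase
$f(T)$, and so do small cores. We show that on average the increase is
as large as for triangles.

\begin{lemma}\label{main-lemma}
  The average of $\ln f(T)$ over $T\in\TT$ is at least
  $\gamma(t-n/k)$.
\end{lemma}

Most of what remains is the proof of this lemma. An overlap of two
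cores will contribute enough if its measure is at least $1/2$, and
slightly too little otherwise. In the latter case we find other
solutions that have small cores, and these make up the difference.

We first separate the two effects. Fix $T\in\TT$ and put
$y_v:=1-\mu(K_v)$. For a vector $r=(r_v)_{v\in T}$ of nonnegative
reals, define
$$
h_a:=\begin{cases}\max_{v\in D(a)}r_v&\text{if }d(a)\ge1,\\
\gamma&\text{if }d(a)=0.\end{cases}
$$
For $d(a)\ge1$ let $\varphi_a:=\sum_{v\in D(a)}r_v-h_a$, and let
$\Phi:=\frac1k\sum_{d(a)\ge1}\varphi_a$. Finally, let $Q_v(r)$ be the
probability, over $u$, that some private clause $C$ of $v$ is
\emph{clear}, meaning that $h_a+u_a>r_v$ for all
$a\in C\setminus K_v$. From now on the $r_v$ are independent
exponential random variables with mean $1$, and we set
$$
A:=\ln\E\big[e^\Phi\big]-\frac\gamma k\sum_{d(a)\ge1}(d(a)-1),
\qquad
B_v:=\ln\E\big[e^{y_vr_v}Q_v(r)\big]-\gamma y_v .
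$$
These are finite, since $\Phi\le(1-1/k)\sum_v r_v$ and $y_v<1$.

\begin{proposition}\label{prop-split}
  $\ln f(T)-\gamma(t-n/k)\ge A+\sum_{v\in T}B_v$.
\end{proposition}
\begin{proof}
  We have $f(T)=\int\Pr[M_v>r_v\text{ for all }v]\,dr$. For fixed $r$,
  the event that $u_a>h_a$ for all $a$ has probability
  $\exp(-\sum_ah_a/k)$. Conditioned on it, the vector $u-h$ is
  distributed like $u$. So the event $M_v>r_v$ has conditional
  probability $Q_v(r)$, and by Harris' inequality all these events
  hold with conditional probability at least $\prod_vQ_v(r)$. Let
  $V_0$ be the set of variables of degree $0$. Since
  $\sum_ah_a/k=\gamma\mu(V_0)+\sum_v(1-y_v)r_v-\Phi$, we obtain
  $$
  f(T)\ge e^{-\gamma\mu(V_0)}\,
  \E\Big[e^\Phi\prod_{v\in T}e^{y_vr_v}Q_v(r)\Big] .
  $$
  Each $\varphi_a$ is increasing in $r$, and $Q_v$ is nondecreasing in
  $r_w$ for $w\ne v$. For $a\notin K_v$, the value $h_a$ does not
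  depend on $r_v$. Also $\mu(C\setminus K_v)\le y_v$ for every private
  clause $C$ of $v$. If we raise $r_v$ by $\epsilon$, then by
  memorylessness the first clear clause (in any fixed order) stays
  clear with probability at least $e^{-y_v\epsilon}$. Hence
  $e^{y_vr_v}Q_v(r)$ is increasing. By Harris' inequality, the
  expectation of the product is at least the product of the
  expectations. It remains to note that
  $$
  t-\frac nk=\sum_{v\in T}y_v+\frac1k\sum_{d(a)\ge1}(d(a)-1)-\mu(V_0).
  $$
\end{proof}

We will use the following two expectations. If $r',r''$ are
independent exponentials with mean $1$ and $U=1-e^{-s}$, then
\begin{equation}\label{eq-g}
  g_1(s):=\E\min(s,r')=U,\qquad
  g_2(s):=\E\min(s,\max(r',r''))=U+\frac{U^2}2 .
\end{equation}

\subsection*{Overlapping Cores}

If $D(a)=\{v,w\}$, let $o(a):=\mu(K_v\cap K_w)$. For $d(b)\ge1$, let
$\lambda(b):=\min(1,2/d(b))$. For $v\in T$, let
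$$
x_v:=\mu(\{a\in K_v: d(a)=2\}),\qquad
z_v:=\frac1k\sum_{b\in K_v}(1-\lambda(b)) .
$$

\begin{lemma}\label{lemma-overlap}
  $\displaystyle A\ge\rho\sum_{v\in T}x_vz_v-
  \frac\rho k\sum_{d(a)=2}(1-2o(a))$.
\end{lemma}
\begin{proof}
  For $0\le\theta\le1$, let $\E_\theta$ denote expectation after
  reweighting the law of $r$ by $e^{\theta\Phi}$. The derivative of
  $\ln\E[e^{\theta\Phi}]$ is $\E_\theta[\Phi]$. Therefore
  $$
  A=\frac1k\sum_{d(a)\ge2}\sigma_a,\qquad\text{where}\qquad
  \sigma_a:=\int_0^1\E_\theta[\varphi_a]\,d\theta-\gamma(d(a)-1) .
  $$
  It suffices to show that $\sigma_a\ge-\rho(1-2o(a))$ if $d(a)=2$,
  and that
  \begin{equation}\label{eq-high}
    \sigma_a\ge\rho\Big(1-\frac2{d(a)}\Big)\sum_{v\in D(a)}x_v
    \qquad\text{if }d(a)\ge3 .
  \end{equation}

  \textbf{Case 1.} $D(a)=\{v,w\}$. Write $o=o(a)$. Here
  $\varphi_a=\min(r_v,r_w)$. Raising both $r_v$ and $r_w$ by
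  $\epsilon$ raises $\varphi_b$ by at least $\epsilon$ for each
  $b\in K_v\cap K_w$, so it raises $\Phi$ by at least $o\epsilon$.
  Thus, given $r_v-r_w$ and all other coordinates, the reweighted
  density of $\varphi_a$ at $s$ is $e^{-(2-\theta o)s}$ times a
  nondecreasing function. It follows that
  $$
  \sigma_a+\gamma\ge\int_0^1\frac{d\theta}{2-\theta o} .
  $$
  The right side is convex in $o$. At $o=1/2$ it has value $\gamma$
  and derivative $4/3-2\gamma=2\rho$. So it is at least
  $\gamma-\rho(1-2o)$.

  \textbf{Case 2.} $d(a)=3$. First consider any $v\in T$. The
  reweighted density of $r_v$ at $s$ has logarithmic derivative
  $-1+\theta\,\E_\theta[\partial\Phi/\partial r_v\mid r_v=s]$. A
  variable $b$ with $D(b)=\{v,w\}$ contributes $1/k$ to
  $\partial\Phi/\partial r_v$ if $r_w>s$. By Harris' inequality, this
  event has conditional probability at least $e^{-s}$. All other
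  contributions are nonnegative, so the logarithmic derivative is at
  least $-1+\theta x_ve^{-s}$. Hence $U_v:=1-e^{-r_v}$ stochastically
  dominates the law on $[0,1]$ with density proportional to $e^{cU}$,
  where $c=\theta x_v\le1$. That law dominates the uniform law, and
  its mean is at least $\frac12+\frac c{12}-\frac{c^3}{720}$.
  Consequently,
  $$
  \E_\theta[U_v]\ge\frac12+0.08\,\theta x_v
  \qquad\text{and}\qquad \E_\theta[U_v^2]\ge\frac13 .
  $$
  Now name the elements of $D(a)$ as $1,2,3$ so that
  $x_1\ge x_2\ge x_3$. Then
  $\varphi_a=\min(r_2,r_3)+\min(r_1,\max(r_2,r_3))$. Condition on
  $r_2$ in the first term and on $r_1$ in the second. Harris'
  inequality and~(\ref{eq-g}) give
  $$
  \E_\theta[\varphi_a]\ge\E_\theta\Big[U_2+U_1+\frac{U_1^2}2\Big]
  \ge\frac76+0.08\,\theta(x_1+x_2) .
  $$
  Since $7/6-2\gamma>0.015$, $\rho/2<0.046$, and $x_1+x_2\le2$, we get
  $$
  \sigma_a\ge0.015+0.04(x_1+x_2)\ge\frac\rho2(x_1+x_2)
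  \ge\frac\rho3(x_1+x_2+x_3) ,
  $$
  which is~(\ref{eq-high}).

  \textbf{Case 3.} $d:=d(a)\ge4$. By Harris' inequality,
  $\E_\theta[\varphi_a]\ge\E[\varphi_a]=d-H_d$, where $H_d$ is the
  $d$th harmonic number. As $x_v\le1$, it suffices to check that
  $d-H_d\ge\gamma(d-1)+\rho(d-2)$. For $d=4$ this reads
  $1.916\ldots\ge1.908\ldots$. Each further step increases the left
  side by at least $4/5$ and the right side by $2/3$.
\end{proof}

\subsection*{Small Cores}

Let $\omega(a):=\min(d(a),2)$, and for a set $Z$ of variables let
$\mu_\omega(Z):=\frac1k\sum_{a\in Z}\omega(a)$. For $v\in T$ define
$$
W_v:=\max_{C\text{ private for }v}\mu_\omega(C\setminus K_v),
\qquad L_v:=W_v+\frac{y_v^2}8 .
$$

\begin{lemma}\label{lemma-small}
  $B_v\ge\rho\,y_v(1-y_v)+\rho L_v$.
\end{lemma}
\begin{proof}
  Write $y=y_v$ and $s=r_v$. If $y=0$, both sides vanish, so assume
  $y>0$. Let $C$ attain $W_v$. For $i=1,2$, let $m_i$ be the measure
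  of $\{a\in C\setminus K_v:\omega(a)=i\}$, and let
  $m_0:=y-m_1-m_2\ge0$. Then $W_v=m_1+2m_2$.

  For fixed $r$, the clause $C$ is clear with probability
  $$
  p=\exp\Big(-\frac1k\sum_{a\in C\setminus K_v}
  \big(s-\min(s,h_a)\big)\Big) .
  $$
  If it is not clear, let $a$ be the first variable of
  $C\setminus K_v$, in a fixed order, with $h_a+u_a\le s$. Since
  $a\notin K_v$, some private clause $C_a$ of $v$ avoids $a$. Given
  $a$, each variable of $C_a\setminus K_v$ is either known to pass the
  test or has not been examined. So $C_a$ is clear with conditional
  probability at least $e^{-ys}$. Thus $Q_v\ge p+(1-p)e^{-ys}$, that
  is,
  $$
  e^{ys}Q_v\ge1+(1-e^{-ys})\,e^{ys}p .
  $$
  Let $g_0(s):=\min(s,\gamma)$. We average over the coordinates of $r$
  other than $r_v$. By Jensen's inequality and~(\ref{eq-g}), the
  average of $e^{ys}p$ is at least $\exp(\sum_{i=0}^2m_ig_i(s))$. This
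  also holds if $|C|<k$, because $g_0(s)\le s$.

  Next we average over $s$. The factor $1-e^{-ys}$ has expectation
  $y/(1+y)$. Reweight the law of $s$ by this factor. Since
  $(1-e^{-ys})/(1-e^{-s})$ is nondecreasing in $s$, the resulting law
  dominates the one for $y=1$, under which $U=1-e^{-s}$ has density
  $2U$. Under the latter law, $g_1$ and $g_2$ have means $2/3$ and
  $11/12$, and $g_0$ has mean $g_2(\gamma)=273/512>1/2$. Put
  $(c_0,c_1,c_2):=(\frac12,\frac23,\frac{11}{12})$ and
  $m:=\sum_ic_im_i$. Jensen's inequality gives
  $$
  \E\big[e^{ys}Q_v\big]\ge1+\frac y{1+y}e^m
  =\frac1{1+y}(1+y)+\frac y{1+y}e^m .
  $$
  By concavity of the logarithm, it now suffices to show that
  $$
  \frac{\ln(1+y)+ym}{1+y}\ge
  \gamma y+\rho\Big(y(1-y)+m_1+2m_2+\frac{y^2}8\Big) .
  $$
  Both sides are affine in $(m_0,m_1,m_2)$, so we may assume that
  $m_i=y$ for one index $i$. Using $\gamma+\rho=2/3$, the claim
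  becomes
  \begin{equation}\label{eq-quadratic}
    \frac{\ln(1+y)}y+c_iy-(1+y)\Big(\frac23+i\rho-\frac78\rho y\Big)
    \ge0 .
  \end{equation}
  The function $\ln(1+y)/y$ is convex, so it lies above its tangent at
  $y=1$, which is $(2\ln2-\frac12)-(\ln2-\frac12)y$. Substituting this
  and rounding all coefficients down, the left side
  of~(\ref{eq-quadratic}) is at least
  \begin{align*}
    0.219-0.280\,y+0.079\,y^2&\qquad\text{for }i=0,\\
    0.128-0.205\,y+0.079\,y^2&\qquad\text{for }i=1,\\
    0.037-0.046\,y+0.079\,y^2&\qquad\text{for }i=2.
  \end{align*}
  The first two polynomials decrease on $[0,1]$ and are positive at
  $1$. The third has no real root.
\end{proof}

\subsection*{Exchanging Variables}

For a variable $a$ with $D(a)=\{v,w\}$, define its \emph{deficit}
$$
\delta(a):=1-2o(a)-y_v-y_w-z_v-z_w .
$$
Since $x_v\le1-y_v$, Proposition~\ref{prop-split} and
Lemmas~\ref{lemma-overlap} and~\ref{lemma-small} together give
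\begin{equation}\label{eq-single}
  \ln f(T)-\gamma\Big(t-\frac nk\Big)\ge
  \rho\sum_{v\in T}L_v-\frac\rho k\sum_{d(a)=2}\delta(a) .
\end{equation}
For a single solution the right side may be negative. We now let $T$
vary.

\begin{lemma}\label{lemma-exchange}
  $\displaystyle\sum_{T\in\TT}\frac1k\sum_{d(a)=2}\delta(a)^+
  \le\sum_{T\in\TT}\sum_{v\in T}L_v$.
\end{lemma}
\begin{proof}
  A \emph{move} is a tuple $(T,v,w,a,b)$ with $T\in\TT$ such that,
  with respect to $T$,
  \begin{itemize}
  \item $D(a)=\{v,w\}$ with $v\ne w$, and $o(a)<1/2$;
  \item $b\in K_v\setminus K_w$;
  \item some clause $C$ with $C\cap T=\{v,w\}$ avoids both $a$ and
    $b$.
  \end{itemize}
  The \emph{mass} of the move is $\lambda(b)/k^2$. We bound the total
  mass of all moves from below and from above.

  \textbf{Lower bound.} Fix $T$ and $a$ with $D(a)=\{v,w\}$ and
  $\delta(a)>0$. Then $o(a)<1/2$. The set $T-v-w+a$ has weight $t-1$,
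  so it misses some clause $C$. This clause meets $T$. It is private
  for neither $v$ nor $w$, because it avoids $a$. Hence
  $C\cap T=\{v,w\}$. Every $b\notin C$ in the symmetric difference of
  $K_v$ and $K_w$ gives a move, possibly after interchanging $v$ and
  $w$. These variables $b$ have measure at least
  $(2-y_v-y_w-2o(a))-1$, and weighting them by $\lambda$ loses at most
  $z_v+z_w$. So the moves with this $T$ and $a$ have mass at least
  $\delta(a)/k$.

  \textbf{Upper bound.} In a move we have $b\notin T$ and $b\in K_v$,
  so $T':=T-v+b$ lies in $\TT$. We charge the move to the pair
  $(T',w)$. Primed symbols refer to $T'$. We need three facts.
  \begin{enumerate}
  \item[(i)] $b\in D'(a)\cap D'(v)$. Indeed, as both $T$ and $T'$ are
    solutions, the private clauses of $v$ in $T$ and those of $b$ in
    $T'$ are the same, namely the clauses missed by $T-v$. So
    $K'_b=K_v$.
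  \item[(ii)] $d(b)=d'(v)$. Both $d(b)+1$ and $d'(v)+1$ count the
    solutions of weight $t$ contained in $T+b=T'+v$.
  \item[(iii)] Neither $a$ nor $v$ lies in $K'_w$, but every private
    clause of $w$ in $T'$ contains one of them. The clause $C$ is
    private for $w$ in $T'$ and avoids $a$. Some private clause of $w$
    in $T$ avoids $b$; it stays private in $T'$ and avoids $v$.
    Finally, a private clause of $w$ in $T'$ that avoids $v$ is
    private for $w$ in $T$, so it contains $a$.
  \end{enumerate}

  Fix $(T',w)$ and consider the moves charged to it. Each is
  determined by $(v,a,b)$. By~(ii), its mass is
  $\min(1,2/d'(v))/k^2$. For given $v$, there are at most $d'(v)$
  choices of $b$ by~(i). Each of them determines $T$ and leaves fewer
  than $k/2$ choices of $a$. So the moves with given $v$ have mass at
  most $\omega'(v)/(2k)$. For given $v$ and $a$, there are at most
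  $\min(d'(a),d'(v))$ choices of $b$, so these moves have mass at most
  $\omega'(a)/k^2$.

  Write $K=K'_w$, $y=y'_w$, and $W=W'_w$. Among the private clauses of
  $w$ in $T'$, let $C_1$ attain $W$, and let $C_2$ maximize
  $q:=\mu(C_2\setminus C_1)$. Put
  $$
  I:=\mu_{\omega'}\big((C_1\cap C_2)\setminus K\big)\le2(y-q) .
  $$
  By~(iii), $v\notin K$, so the moves with $v\in C_1\cup C_2$ have
  mass at most $(2W-I)/2$. In every other move,
  $a\in(C_1\cap C_2)\setminus K$ by~(iii). For each such $a$, fix a
  private clause $C_a$ of $w$ in $T'$ that avoids $a$. Again by~(iii),
  $v$ lies in $C_a\setminus C_1$, which leaves at most $kq$ choices.
  So these moves have mass at most $Iq$.

  The total charge is therefore at most $W+I(q-1/2)$. If $q\le1/2$,
  this is at most $W$. Otherwise it is at most
  $W+2(y-q)(q-y/2)\le W+y^2/8$. In both cases it is at most $L'_w$.
\end{proof}

Summing~(\ref{eq-single}) over $T\in\TT$ and applying
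Lemma~\ref{lemma-exchange} proves Lemma~\ref{main-lemma}.

\subsection*{Combining the Upper Bound With the Blocks}

\begin{proof}[Proof of Theorem~\ref{thm-monotone}]
  By Proposition~\ref{prop-kraft}, the inequality of arithmetic and
  geometric means, and Lemma~\ref{main-lemma},
  $$
  k^t\ge\sum_{T\in\TT}f(T)\ge|\TT|\,e^{\gamma(t-n/k)} ,
  $$
  which is the upper bound. Under the conditions for equality,
  $p:=2(t-n/k)$ is an integer between $0$ and $t/2$. Take $p$
  triangles and $t-2p$ monotone clauses of size $k$, all disjoint.
  This formula has $n$ variables, is $t$-admissible, and has
  $k^t(3/4)^p$ solutions of weight $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-separation}]
  For the first part, $F_3$ has $k^2-2k$ solutions of weight two. Now
  take a monotone $2$-admissible formula on $2k-3$ variables, and put
  $\ell:=k-3$. Each variable is avoided by some clause, so it lies in
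  a set of $\ell$ variables that contains no solution. Counting the
  pairs inside such sets is a covering problem solved by Chakraborti
  and Loh~\cite{CL}, and we include the short argument. Choose such
  sets one at a time until all $2\ell+3$ variables are covered. A set
  with $i$ new variables contributes at least
  $\psi(i):=i(2\ell-i-1)/2$ new pairs. As $\psi$ is concave,
  $\psi(0)=0$, and $i\le\ell$, at least $2\psi(\ell)+\psi(3)$ pairs
  are not solutions. This leaves at most
  $\ell^2+3\ell+9=k^2-3k+9$ solutions, which is less than $k^2-2k$ for
  $k\ge10$.

  For the second part, we first choose $j$ with $k(j-1)$ even and
  $0.23\le j/k\le0.27$ such that
  \begin{equation}\label{eq-gain}
    1-\frac{j+1}{2k}=(1+\epsilon)\,e^{-\gamma j/k}
    \qquad\text{for some }\epsilon>0 .
  \end{equation}
  With $\Delta(\xi):=1-\xi/2-e^{-\gamma\xi}$, this means
  $\Delta(j/k)>1/(2k)$. For $k=56$ take $j=14$, where
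  $\Delta(1/4)=(7-4\sqrt3)/8>1/112$. For $k\ge57$ take an odd $j$
  within distance $1$ of $k/4$. This works because $\Delta$ is concave
  and exceeds $0.0088>1/114$ at both $0.23$ and $0.27$.

  Let $p:=\lceil(kt-n)/j\rceil$. Since $\kappa>1$, we have
  $p=\Omega(n)$. Since $\kappa\le9/8$, we have $kt-n\le kt/9$, so
  $p\le0.49\,t+1\le t/2$ for large $n$. Let $F$ consist of $p$ copies
  of $F_j$ and $t-2p$ monotone clauses of size $k$, all disjoint. It
  uses $kt-pj\le n$ variables, and we leave the others unconstrained.
  The formula is $t$-admissible. By~(\ref{eq-gain}), the bound
  $pj\le kt-n+k/2$, and Theorem~\ref{thm-monotone}, its number $N$ of
  solutions of weight $t$ satisfies
  \begin{equation}\label{eq-N}
    N=k^t(1+\epsilon)^pe^{-\gamma pj/k}
    \ge\frac34(1+\epsilon)^p\,S^+(n,t,k) .
  \end{equation}
  This proves the claim about $S$.

  Since $F$ is not monotone, a circuit built from it has to cover the
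  weights above $t$ as well. For $i\ge t$, let $\pi_i$ be the
  probability that a uniformly random set of $i$ variables has at
  least two elements in each copy of $F_j$ and at least one in each of
  the other $t-2p$ blocks. Clearly $\pi_i\ge\pi_t$. Given the number
  of its elements in each block, the parts of the random set are
  independent and uniform. By Proposition~\ref{prop-block}, the set
  satisfies $F$ with probability at least
  $$
  \beta^p\pi_i\ge\beta^p\pi_t=N\Big/\binom nt .
  $$
  Take $\lceil n\binom nt/N\rceil$ copies of $F$, each with its
  variables permuted independently at random. No copy accepts an input
  of weight below $t$, and a fixed input of weight at least $t$ is
  rejected by all copies with probability at most $e^{-n}$. By the
  union bound, some choice of the copies has disjunction $\THR_t$.
  With~(\ref{eq-cover}) and~(\ref{eq-N}), we conclude that
  $$
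  \size(n,t,k)\le O(n)\,(1+\epsilon)^{-p}\,\size^+(n,t,k) ,
  $$
  and the theorem follows since $p=\Omega(n)$.
\end{proof}

\end{document}
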